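\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\renewcommand{\d}{{\mathrm d}}
\newcommand\m{{\operatorname{m}}}
\newcommand\ord{\operatorname{ord}}
\newcommand\pr[1]{\left\langle #1\right\rangle}
\newcommand\cC{\mathcal C}
\newcommand\cL{\mathcal L}
\newcommand\cX{\mathcal X}

\begin{document}

\title{Mahler measures and elliptic curves of conductors 96 and 240}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We establish Boyd's conjectural evaluations of the Mahler measure of $k+X+1/X+Y+1/Y$ for $k=20$ and $k=36$, in terms of $L$-values of two elliptic curves of conductor~240. We also settle the case $k^2=-8$, of conductor~96. The proofs do not require a parametrization of the curves by modular units.
\end{abstract}

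\maketitle

\section{Introduction}

Let $\m(P)$ be the mean value of $\log|P(X,Y)|$ on the torus $|X|=|Y|=1$, and put
$$
m(k):=\m\Bigl(k+X+\frac1X+Y+\frac1Y\Bigr).
$$
Following work of Deninger \cite{De}, Boyd \cite{Bo} conjectured that for every integer $k\ne0,\pm4$ the number $m(k)$ is a rational multiple of $L'(E,0)$, where $E$ is the elliptic curve cut out by the polynomial. This curve has the model $y^2=x^3+(k^2-8)x^2+16x$, and it is $2$-isogenous to $\cL_{k/4}$, where
$$
\cL_\kappa:\quad y^2=x(x+1)(x+\kappa^2).
$$
Rodriguez-Villegas \cite{RV} extended the conjecture to integral $k^2$. The appropriate curve for $k^2=-8$ is $E_{96}:y^2=x(x^2+8x+4)$, of conductor~96. Our purpose is to prove that
\begin{align}
m(\sqrt{-8})&=\frac{12}{\pi^2}L(E_{96},2)=\frac12L'(E_{96},0),\label{main8}\\
m(36)&=\frac{30}{\pi^2}L(\cL_9,2)=\frac12L'(\cL_9,0),\label{main36}\\
m(20)&=\frac{30}{\pi^2}L(\cL_5,2)=\frac12L'(\cL_5,0).\label{main20}
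\end{align}
The curves $\cL_9$ and $\cL_5$ have conductor~240 and are not isogenous.

Rogers and Zudilin \cite{RZ} proved Boyd's conjectures for conductors 20 and 24, the latter being the cases $k=2,8$. They later treated $k=1$ \cite{RZ2}, which gives $k=5,16$ through functional equations \cite{La,LR}. The case $k=3$ is due to Brunault \cite{Br} and to Lal\'\i n, Samart and Zudilin \cite{LSZ}, and $k=12$ to Brunault \cite{Br}. Several irrational $k$ are covered by \cite{La,RV,Zu}. In the recent tables of proven cases in \cite{ABLR} these seven integers are the only ones, and no conductor exceeds~64. Formulas \eqref{main36} and \eqref{main20} go back to Boyd's computations, and all three are recorded as numerical observations in \cite[Tables 1 and 2]{Ro}.

The method of \cite{RZ}, as developed in \cite{Br,Zu}, applies when $X$ and $Y$ become modular units on a modular curve. This is a severe restriction \cite{Br2}. We start instead with two modular units which do not both come from the elliptic curve, and compute their regulator against its differential in two ways. Rankin's method, used as by Beilinson \cite{Be}, gives a product of $L(E,2)$ and a central $L$-value. On the other hand, a chain of norms and Steinberg relations carries the regulator down to the elliptic curve, where it is $m(k)$ times a period. The central value then cancels the period. The combination of Rankin's method with Steinberg relations appears in work of Mellit \cite{Me}; see also \cite{Br}. What is new here is the choice of units and the chains themselves. They pass through functions with zeros away from the cusps, and for $k=20$ through an auxiliary covering.

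Throughout, $q=e^{2\pi i\tau}$, $\eta_n=\eta(n\tau)$, and $\chi_D$ is the quadratic character of discriminant~$D$. All our units are built from
$$
\mu:=\prod_{3\nmid n}\frac{1-q^n}{1+q^n}=\frac{\eta_1^2\eta_6}{\eta_2\eta_3^2},
\qquad
\rho:=\prod_{(n,6)=1}\frac{1-q^n}{1+q^n}=\frac{\mu(\tau)}{\mu(2\tau)},
$$
and we write $\mu_n=\mu(n\tau)$, $\rho_n=\rho(n\tau)$. Levels and cusp orders of eta quotients are taken from Ligozat's formulas \cite{Li}, and conductors from \cite{Cr}. The arithmetic-geometric mean is denoted by $M$, so that for $a>b>0$
$$
\int_0^\infty\frac{\d x}{\sqrt{x(x+a^2)(x+b^2)}}
=\int_{b^2}^{a^2}\frac{\d x}{\sqrt{x(a^2-x)(x-b^2)}}=\frac\pi{M(a,b)}.
$$
The sign $\doteq$ means equality up to a constant factor of modulus one. Finally,
$$
[\alpha]:=\frac{1+\alpha}{1-\alpha};\qquad\text{thus}\quad
[\alpha][\beta]=\Bigl[\frac{\alpha+\beta}{1+\alpha\beta}\Bigr],\quad
[-\alpha]=\frac1{[\alpha]},\quad [1/\alpha]=-[\alpha].
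$$

\section{The regulator pairing}

Let $\omega$ be a holomorphic differential on a compact Riemann surface $\cX$. For nonzero meromorphic functions $u,v$ define
$$
\pr{u,v}:=\int_{\cX}\log|u|\;\omega\wedge\overline{\d v/v}
=2\int_{\cX}\log|u|\;\omega\wedge\d\log|v|.
$$
On a covering of $\cX$ we always use the pull-back of $\omega$.

\begin{lemma}\label{rules}
The pairing is bimultiplicative and antisymmetric, and it ignores constant factors. Moreover:
\begin{enumerate}
\item[(a)] For a finite covering $\pi$ we have $\pr{u,\pi^*v}=\pr{N_\pi u,v}$. In particular, pulling back both functions multiplies the pairing by $\deg\pi$.
\item[(b)] If an automorphism $\sigma$ satisfies $\sigma^*\omega=\pm\omega$, then $\pr{\sigma^*u,\sigma^*v}=\pm\pr{u,v}$.
\item[(c)] If $u$ and $v$ are rational functions of a single function, then $\pr{u,v}=0$.
\item[(d)] For nonconstant $\alpha,\beta$ with $\alpha\ne\pm\beta$,
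\begin{equation}\label{key}
\pr{[\alpha],[\beta]}=\pr{\frac{1-\beta^2}{1-\alpha^2},\,[\alpha/\beta]}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
The first assertions follow from Stokes' theorem, and (a), (b) from a change of variables. In (c), push the integral down to $\mathbb P^1$, where the trace of $\omega$ is holomorphic and therefore zero. Applied to $a/b$ and $a/b-1$, part (c) gives the Steinberg relation $\pr{a,b}=\pr{a/b,a-b}$. Take $a=1+\epsilon\alpha$ and $b=1+\delta\beta$, multiply by $\epsilon\delta$, and sum over $\epsilon,\delta=\pm1$ to get \eqref{key}.
\end{proof}

The next lemma is a form of Deninger's computation \cite{De}. For real $t\notin[0,16]$ consider the genus one curve and differential
$$
\cC_t:\ \Bigl(x+2+\frac1x\Bigr)\Bigl(y+2+\frac1y\Bigr)=t,
\qquad \omega_t=\frac{\d x}{\sqrt{x(tx-4(x+1)^2)}}.
$$

\begin{lemma}\label{mahler}
Let $\kappa=\sqrt{t/16}$ if $t>16$, and $\kappa=\sqrt{1-t/16}$ if $t<0$. On $\cC_t$, with $\omega=\omega_t$,
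\begin{equation}\label{Ct}
\pr{x,y}\doteq\frac{4\pi^2m(\sqrt t)}{M(1,\kappa)}\ne0.
\end{equation}
On $\cL_\kappa$, with $\kappa>1$ and $\omega=\d x/y$,
\begin{equation}\label{Leg}
\pr{x,\Bigl[\frac y{\kappa(x+1)}\Bigr]}=\pr{x+1,\Bigl[\frac y{(\kappa-1)x}\Bigr]}
\doteq\frac{4\pi^2m(4\kappa)}{M(1,\kappa)}.
\end{equation}
\end{lemma}

\begin{proof}
Replacing $x,y$ by their squares shows that the polynomial defining $\cC_t$ has Mahler measure $2m(\sqrt t)$. The form $\theta=\log|x|\,\d\arg y-\log|y|\,\d\arg x$ is closed. It has no residues, because each of $x,y$ equals $-1$ at the zeros and poles of the other. By Jensen's formula its integral over the loop $\gamma_1=\{|x|=1,\ |y|>1\}$ is $\pm4\pi m(\sqrt t)\ne0$. It vanishes on the loop $\gamma_2$ of real points with $0\le x\le\infty$, and $\int_{\gamma_2}\omega_t\doteq\pi/M(1,\kappa)$. The two loops cross exactly once. Since $\pr{x,y}\doteq\int\theta\wedge\omega_t$, Riemann's bilinear relation yields \eqref{Ct}.

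Denote the two bracketed functions in \eqref{Leg} by $h$ and $H$. Then $X=iy/(x+\kappa^2)$ and $Y=-i/h$ satisfy $(X+1/X)(Y+1/Y)=4\kappa$. Hence $(X^2,Y^2)$ maps $\cL_\kappa$ to $\cC_{16\kappa^2}$. This map has degree~2 and pulls $\omega_t$ back to $\pm\d x/(2y)$, so $\pr{X,h}\doteq4\pi^2m(4\kappa)/M(1,\kappa)$. Now $X^2=-x(x+1)/(x+\kappa^2)$, while $y^2/(x+1)^2=x(x+\kappa^2)/(x+1)$ pairs to zero with $h$ by Lemma~\ref{rules}(c). Thus $\pr{X,h}=\pr{x,h}$.

Put $Q=(-\kappa,\kappa-\kappa^2)$ and $T=(-1,0)$. The divisors of $H$ and $h$ are
$$
2(-Q)-2(Q)\qquad\text{and}\qquad(-Q)-(Q)+(Q+T)-(-Q+T).
$$
If $\sigma$ is translation by $T$, then $h^2$ is a constant multiple of $H/\sigma^*H$, and $x/\sigma^*x=X^2$. Therefore $2\pr{x,h}=\pr{X^2,H}=2\pr{x+1,H}$, since $y^2/x^2=(x+1)(x+\kappa^2)/x$ pairs to zero with $H$.
\end{proof}

Suppose now that $\cX$ is the modular curve of a subgroup $\Gamma$ of finite index in $SL_2(\mathbb Z)$, and that $u,v$ are modular units. In the standard parameter $q_c$ at a cusp $c$, write $\omega=\sum a_nq_c^n\,\d q_c/q_c$ and $\d v/v=\sum b_nq_c^n\,\d q_c/q_c$, and set
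$$
D_c(s):=\sum_{n\ge1}a_n\overline{b_n}\,n^{-s}.
$$
If $\gamma$ normalizes $\Gamma$, then $D_{\gamma\infty}$ can be read off from the expansions of $\gamma^*\omega$ and $\gamma^*v$ at $\infty$.

\begin{lemma}\label{rankin}
The function $\pi i\sum_c\ord_c(u)D_c(s)$ continues analytically to $s=2$, where its value is $\pr{u,v}$.
\end{lemma}

\begin{proof}
The weight zero Eisenstein series $E_c(\tau,s)$ all have the same residue at $s=1$ \cite{Iw}. Hence $\mathcal E=\sum_c\ord_c(u)E_c$ is regular there. The function $\log|u|+2\pi\mathcal E(\tau,1)$ is harmonic and bounded, so it is constant. Unfolding gives
$$
\int_{\cX}\mathcal E(\tau,s)\,\omega\wedge\overline{\d v/v}
=-8\pi^2i\,\frac{\Gamma(s+1)}{(4\pi)^{s+1}}\sum_c\ord_c(u)D_c(s+1)
$$
for large $\operatorname{Re}s$. As $\omega$ is cuspidal, the left side continues to $s=1$.
\end{proof}

We record two classical facts about a weight 2 newform $f=\sum a_nq^n$ on $\Gamma_0(N)$. If $\chi,\psi$ are Dirichlet characters and $e_n=\sum_{d\mid n}d\psi(d)\chi(n/d)$, then by \cite[Lemma 1]{Sh}
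\begin{equation}\label{euler}
\sum_{n\ge1}\frac{a_ne_n}{n^s}=\frac{L(f,\chi,s)\,L(f,\psi,s-1)}{L_N(\chi\psi,2s-2)}.
\end{equation}
Here $L(f,\chi,s)=\sum a_n\chi(n)n^{-s}$, and $L_N$ omits the primes dividing $N$. If $L(f,1)\ne0$, then the root number is $+1$, and
\begin{equation}\label{central}
L(f,1)=2\sum_{n\ge1}\frac{a_n}ne^{-2\pi n/\sqrt N},\qquad |a_n|\le2n.
\end{equation}
We use \eqref{central} only to determine an integer.

\section{Conductor 96}

The function $\rho^4$ is a unit on $X_0(12)$, with simple zeros at $0,\frac16$ and simple poles at $\frac12,\frac13$. The function $\rho$ itself has degree 2 on $X_0(48)$. The covering $X_0(48)\to X_0(12)$ is cyclic, with group generated by $\rho\mapsto i\rho$. From the product expansion,
\begin{equation}\label{dlogrho}
q\frac{\d}{\d q}\log\rho=-2\sum_{n\text{ odd}}\sigma'(n)q^n,
\qquad\sigma'(n):=\sum_{d\mid n,\ 3\nmid d}d.
\end{equation}

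\begin{lemma}\label{rho}
We have $[i\rho]=i\rho(\tau+\frac14)$. Both $[i\rho]$ and $[\rho]$ are modular units, and the Atkin--Lehner involution $w_3$ inverts $\rho^4$. Furthermore,
\begin{equation}\label{mod2}
\frac{(\rho-1/\rho)^2}{\rho+1/\rho}=\rho_2^{-2}-\rho_2^2.
\end{equation}
\end{lemma}

\begin{proof}
Translation by $\frac14$ normalizes $\Gamma_0(48)$. Since $X_0(48)$ has genus 3, a function of degree 2 on it is unique up to M\"obius transformations. The first identity follows, because both sides are $i(1-2iq-2q^2+\cdots)$. So $\rho\pm i$ are units, and then so are their conjugates $\rho\pm1$. The second zero of $\rho^4-1$ on $X_0(12)$ must therefore be the remaining cusp $\frac14=w_3\infty$. Comparing divisors now gives $w_3^*\rho^4=\rho^{-4}$.

Each side of \eqref{mod2} has degree 8 on $X_0(48)$, and each equals $8q^2+24q^6+48q^{10}+128q^{14}+O(q^{18})$.
\end{proof}

On $X_0(96)$ put $u=[\rho_2]$ and
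$$
X=\frac{\rho+1/\rho}2,\quad Y=\frac{u+1/u}2,\quad W=\frac{(\rho-1/\rho)(u-1/u)}4,\quad
r=\frac XY,\quad \Lambda=\frac W{1+XY}.
$$
Equation \eqref{mod2} says that $(X-1/X)(Y-1/Y)=2$. Hence $W^2=2XY$ and $\Lambda^2=2/(r+4+1/r)$. Consequently $x=2/r$ and $y=2x/\Lambda$ define a map $X_0(96)\to E_{96}$ over $\mathbb Q$, and
$$
\omega:=\frac{\d x}{2y}=-\frac{\Lambda\,\d r}{4r}=f\,\frac{\d q}q,
$$
where $f=q-q^3+O(q^5)$ is the newform of $E_{96}$.

\begin{proposition}\label{p96}
We have
$$
\frac{192}\pi L(E_{96},1)L(E_{96},2)\doteq\pr{u,\rho}\doteq\frac{8\pi^2m(\sqrt{-8})}{M(\sqrt2,\sqrt3)}.
$$
\end{proposition}

\begin{proof}
The involution $\sigma$ of $X_0(96)$ over $X_0(48)$ fixes $\rho$ and negates $\rho_2$. It therefore inverts $u$ and negates $\omega$. Since $w_3$ is defined over $\mathbb Q$, Lemma~\ref{rho} shows that it sends $(\rho,\rho_2)$ to $(\pm1/\rho,\pm1/\rho_2)$, and by \eqref{mod2} the first sign is minus. So one of $w_3$ and $\sigma w_3$, say $w$, acts as $(\rho,u,\omega)\mapsto(-1/\rho,-u,-\omega)$.

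The unit $u$ has degree 4. It has double poles at $\infty$ and $w\infty$, and double zeros at their images under $\sigma$. These four cusps contribute equally in Lemma~\ref{rankin}. By \eqref{dlogrho} and \eqref{euler},
$$
\pr{u,\rho}=-8\pi iD_\infty(2),\qquad
D_\infty(2)=-2\,\frac{L(f,2)\cdot\frac43L(f,1)}{\pi^2/9},
$$
which is the first evaluation.

Next write $\rho^2=[\alpha]$ and $u^2=[\beta]$. Then $1-\alpha^2=X^{-2}$, $1-\beta^2=Y^{-2}$, and $\lambda:=\alpha/\beta=(X^2-1)Y/(WX)$. By \eqref{key}, $4\pr{\rho,u}=2\pr{r,[\lambda]}$. The subfield $\mathbb C(X,Y,W)$ has the involution
$$
(X,Y,W)\mapsto\bigl(1/X,\,1/Y,\,-W/(XY)\bigr).
$$
It sends $(r,\lambda,\Lambda)$ to $(1/r,\lambda r,-\Lambda)$, and so preserves $\omega$. Since $\lambda(1-r)/(1-\lambda^2r)=\Lambda$, we get
$$
4\pr{\rho,u}=\pr{r,[\lambda]/[\lambda r]}=\pr{r,[\Lambda]}.
$$
The pair $(r,-[\Lambda])$ maps $X_0(96)$ to $\cC_{-8}$, and $\omega\doteq\omega_{-8}/\sqrt2$. On the curve $(X-1/X)(Y-1/Y)=2$ the degree of $r$ is twice that of $X$. Hence $r$ has degree 16 on $X_0(96)$, and our map has degree~8. Now apply \eqref{Ct}.
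\end{proof}

\begin{theorem}
Formula \eqref{main8} holds.
\end{theorem}

\begin{proof}
Proposition~\ref{p96} shows that $L(E_{96},1)\ne0$, so the root number is $+1$. The cusp $0$ maps to the point $(0,0)$ of order 2. Thus $2L(E_{96},1)$ is a real period of $\d x/(2y)$, and $L(E_{96},1)$ is an integer multiple of $\pi/(2M(\sqrt2,\sqrt3))=1.001\ldots$. The terms $n=1,3$ of \eqref{central} sum to $0.955\ldots$. The even terms vanish, and the others contribute less than $0.23$. So the integer is 1, and Proposition~\ref{p96} becomes \eqref{main8}.
\end{proof}

\section{Conductor 240: the case $k=36$}\label{s36}

The function $\mu^4$ is a Hauptmodul for $\Gamma_0(6)$. On $X_0(30)$ we have the functions
$$
\nu=\frac\mu{\mu_5},\qquad P=\mu^2\mu_5^2,\qquad r=\frac1\nu-\nu,\qquad S=r+\frac4r.
$$
At the cusps $0,\frac13,\frac15,\frac1{15}$ the orders of $\nu$ are $1,-1,-1,1$, and those of $P$ are $3,-3,3,-3$. They have no other zeros or poles. We need the modular equation
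\begin{equation}\label{mod36}
P+\frac9P=r^3+5r^2+8r+10.
\end{equation}
The difference of the two sides has at most 12 poles, so it suffices to expand them through $q^{12}$. Both are $10+32q+112q^2+256q^3+\dots+65616q^{12}+O(q^{13})$. Equations of this kind belong to the tradition of Ramanujan's notebooks, and we claim no novelty for \eqref{mod2}, \eqref{mod36} or \eqref{mod20}.

Put $Y=(P-9/P)(\nu+1/\nu)/r^2$. Then \eqref{mod36} gives $Y^2=S(S+1)(S+4)(S+5)$. Define
$$
\alpha=\frac Y{(S+1)(S+4)},\qquad\beta=i\,\frac{r-2}{r+2},\qquad\lambda=\frac\alpha\beta,
\qquad\text{so that}\quad\lambda^2=-\frac{S(S+5)}{(S+1)(S-4)}.
$$
Since $S$ has degree 8, the formulas
\begin{equation}\label{map36}
x=-(2S+1)^2,\qquad y=4(2S+1)(S+1)(S-4)\lambda
\end{equation}
define a map $X_0(30)\to\cL_9$ of degree 8. From $S=q^{-1}-1+4q+\cdots$ we find $\d x/y=\pm i(q+q^2-q^3+\cdots)\,\d q/q$. Three coefficients determine an element of $S_2(\Gamma_0(30))$, so
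$$
\frac{\d x}y=\pm i\omega,\qquad
\omega:=\bigl(f(\tau)+2f(2\tau)\bigr)\frac{\d q}q=\sum_{n\ge1}A_nq^n\frac{\d q}q,
$$
where $f=\eta_1\eta_3\eta_5\eta_{15}=\sum a_nq^n$. The functions $x$ and $iy$ have rational expansions. Therefore $L(\cL_9,s)=L(f,\chi_{-4},s)$, and the root number is $\chi_{-4}(-15)=1$.

Let $\cX$ be the modular curve of the stabilizer of $\mu$ in $\Gamma_0(30)$. It is a cyclic quartic covering of $X_0(30)$, with group generated by $(\mu,\mu_5)\mapsto(i\mu,i\mu_5)$. As $\mu^4=1$ only at cusps, the functions $[\mu]$ and $[i\mu_5]$ are units on $\cX$. We evaluate
$$
I:=\pr{[\mu],[i\mu_5]}.
$$

\subsection{The modular reduction}

\begin{proposition}\label{p36a}
We have $I\doteq\dfrac{240\sqrt3}\pi L(f,\chi_{-3},1)\,L(\cL_9,2)$.
\end{proposition}

\begin{proof}
The function $\mu(\tau+\frac12)=\sum q^{n^2}/\sum q^{3n^2}$ transforms under $\Gamma_0(12)$ by $\chi_{12}$. So the logarithmic derivative of $[i\mu(\tau+\frac12)]$ lies in $M_2(\Gamma_0(12),\chi_{12})$. It begins $2i(q-2q^2-q^3+4q^4)$, and Sturm's bound is 4. Hence
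$$
q\frac{\d}{\d q}\log[i\mu]=2i\sum_{n\ge1}(-1)^ne_nq^n,\qquad
e_n=\sum_{d\mid n}d\chi_{-3}(d)\chi_{-4}(n/d).
$$
Put $D(s)=-2i\sum(-1)^nA_ne_nn^{-s}$. Since $a_2=-1$, we have
\begin{equation}\label{two}
1-\sum_{j\ge1}A_{2^j}T^j=2-\frac{1+2T}{1+T+2T^2}=(1+4T^2)\sum_{j\ge0}a_{2^j}T^j.
\end{equation}
Taking $T=-2^{1-s}$, and using \eqref{euler} with $L(\chi_{12},2)=\pi^2/(6\sqrt3)$, we obtain
$$
D(2)=4i\cdot\frac{25}{26}\cdot\frac{6\sqrt3}{\pi^2}\,L(f,\chi_{-4},2)L(f,\chi_{-3},1).
$$

The involution $w_5$ exchanges $\mu^4$ and $\mu_5^4$. It thus sends $(\nu,P)$ to $(\zeta/\nu,\pm P)$ with $\zeta^4=1$. Evaluating the transform of \eqref{mod36} at $q=0$ shows that $P$ is fixed and $\zeta=\pm1$. The right side of \eqref{mod36} is not even in $r$, so $\zeta=-1$. A suitable lift $w$ of $w_5$ therefore acts by $(\mu,\mu_5)\mapsto(\mu_5,-\mu)$. It negates $Y$, and hence $\omega$.

The unit $[\mu]$ has degree 6, with a simple pole at $\infty$ and a pole of order 5 at $w\infty$. We have $D_{w\infty}=D$. Since $a_5=1$, we have $A_{5n}=A_n$ and $D_\infty=5^{1-s}D$. The zeros of $[\mu]$ contribute as much as the poles, because $(\mu,\mu_5)\mapsto(-\mu,-\mu_5)$ fixes $\omega$ and inverts both units. Lemma~\ref{rankin} gives $I=-2\pi i(5+\frac15)D(2)$.
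\end{proof}

\subsection{The algebraic reduction}

\begin{proposition}\label{p36b}
We have $I\doteq16\pi^2m(36)/M(1,9)$.
\end{proposition}

\begin{proof}
By \eqref{key}, $I=\pr{(1+\mu_5^2)/(1-\mu^2),V}$ with $V=(\nu+i)/(\nu-i)$. Take the norm to $X_0(30)$, where the remaining pairings are computed:
$$
I=2\pr{g,V},\qquad g=\frac{1-\mu_5^4}{1-\mu^4}=\frac{1-P/\nu^2}{1-P\nu^2}.
$$
By \eqref{mod36}, the function field $\mathbb C(\nu,P)$ of $X_0(30)$ has the involution $\sigma:(\nu,P)\mapsto(-1/\nu,9/P)$. It fixes $r$, $Y$ and $\omega$, and it negates $V$. Using \eqref{mod36} again,
$$
g\cdot\sigma^*g=\frac{10-P/\nu^2-9\nu^2/P}{10-P\nu^2-9/(P\nu^2)}
=\frac{S^2+5S+2+Y}{S^2+5S+2-Y}=[\alpha]^2.
$$
Also $V^2=(r-2i)/(r+2i)=-i[\beta]$, so $I=\pr{[\alpha],[\beta]}$. In the coordinates \eqref{map36},
$$
\frac{1-\beta^2}{1-\alpha^2}=\frac{S(S+1)}2=-\frac{x+1}8,
\qquad\frac{2\lambda}{1+\lambda^2}=\frac y{8x}.
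$$
A second application of \eqref{key} now gives $2I=\pr{x+1,[y/(8x)]}$. Since \eqref{map36} has degree 8, the result follows from \eqref{Leg}.
\end{proof}

\begin{theorem}
Formula \eqref{main36} holds.
\end{theorem}

\begin{proof}
By Propositions~\ref{p36a} and~\ref{p36b}, the number $\ell=L(f,\chi_{-3},1)$ is nonzero, and it suffices to show that $\sqrt3\,\ell=2\pi/M(1,9)$. The path from $-\frac16$ to $\frac16$ is closed on $X_0(30)$. From $2\sin(\pi n/3)=\sqrt3(-1)^{n-1}\chi_{-3}(n)$ and \eqref{two} with $T=-\frac12$, the integral of $\omega$ along it is $2i\sqrt3\,\ell$. Thus $2\sqrt3\,\ell$ is a real period of $\d x/y$ on $\cL_9$, and $\ell$ is an integer multiple of $\pi/(\sqrt3M(1,9))=0.460\ldots$.

The twist of $f$ by $\chi_{-3}$ is the newform $q+q^2+O(q^4)$ of level 45. The first two terms of \eqref{central} sum to $0.937\ldots$, and the others contribute less than $0.16$. So the integer is~2.
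\end{proof}

\section{Conductor 240: the case $k=20$}

We now work on $X_0(240)$, with
$$
\nu=\frac\rho{\rho_5},\qquad p=\rho\rho_5,\qquad z=2-\nu-\frac1\nu=-4q^2+\cdots.
$$
The units $\nu$ and $p^2$ live on $X_0(60)$. They have orders $\pm1$ and $\pm3$ at the eight cusps $1/d$ with $d\mid30$, and no other zeros or poles. In particular $z$ has degree 32 on $X_0(240)$. We have
\begin{equation}\label{mod20}
\Bigl(p+\frac1p\Bigr)^2=(1-z)(z^2+4).
\end{equation}
Indeed, the difference has at most 24 poles on $X_0(60)$, and both sides expand as $4+16(q^2+2q^4+7q^6+18q^8+\dots+3114q^{24})+O(q^{26})$.

The group of $X_0(240)$ over $X_0(60)$ is generated by $\sigma:(\rho,\rho_5)\mapsto(i\rho,i\rho_5)$. The functions
$$
x_0=-\frac{(z+2)^2}z,\qquad y_0=\frac{(z+2)(\nu-1/\nu)(p+1/p)}{z^2}
$$
are fixed by $\sigma^2$. By \eqref{mod20} they map $X_0(120)$, over $\mathbb Q$, to the curve $y_0^2=x_0(x_0+4)(x_0+9)$ of conductor 120. Hence
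$$
\omega:=\frac{\d x_0}{2y_0}=f\,\frac{\d q}q,
$$
where $f=\sum a_nq^n$ is now the newform of that curve. It has $a_2=0$ and $a_3=a_5=1$. The twist of the curve by $-1$ is $2$-isogenous to $\cL_5$, so $L(\cL_5,s)=L(f,\chi_{-4},s)$. Note that $\sigma^*\omega=-\omega$. We evaluate
$$
J:=\pr{[\rho],[i\rho_5]}.
$$

\subsection{The modular reduction}

\begin{proposition}\label{p20a}
We have $J\doteq\dfrac{480}\pi L(\cL_5,1)L(\cL_5,2)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{rho} and \eqref{dlogrho},
$$
q\frac{\d}{\d q}\log[i\rho]=-2i\sum_{n\ge1}\chi_{-4}(n)\sigma'(n)q^n.
$$
Put $D(s)=2i\sum a_n\chi_{-4}(n)\sigma'(n)n^{-s}$. Apply \eqref{euler} with $\chi=\chi_{-4}$ and with $\psi$ the character modulo 12 induced by $\chi_{-4}$:
$$
D(2)=2i\,\frac{L(\cL_5,2)\cdot\frac43L(\cL_5,1)}{8\pi^2/75}=\frac{25i}{\pi^2}L(\cL_5,1)L(\cL_5,2).
$$

Compose the Atkin--Lehner involutions $w_3,w_5$ with suitable powers of $\sigma$. By Lemma~\ref{rho} we may then assume that they send $(\rho,\rho_5)$ to $(1/\rho,\zeta/\rho_5)$ and $(\rho_5,\zeta'\rho)$, with $\zeta^4=\zeta'^4=1$. The point $(\rho,\rho_5)=(1,\zeta)$ satisfies \eqref{mod20} only for $\zeta=1$, so $\zeta=\zeta'=1$. Both maps invert $\nu$ and fix $p+1/p$, so both negate $\omega$.

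The unit $[\rho]$ has degree 12. It has simple poles at $\infty$ and $w_3\infty$, where $D_c=5^{1-s}D$. It has poles of order 5 at $w_5\infty$ and $w_3w_5\infty$, where $D_c=-D$. The zeros contribute as much as the poles, because $\sigma^2$ fixes $\omega$ and inverts both units. Lemma~\ref{rankin} gives $J=4\pi i(5-\frac15)D(2)$.
\end{proof}

\subsection{The algebraic reduction}

\begin{proposition}\label{p20b}
We have $J\doteq16\pi^2m(20)/M(1,5)$.
\end{proposition}

\begin{proof}
We shall move between several curves on which $z$ and $\omega$ are defined. On any of them put $\pr{u,v}_0=\pr{u,v}/\deg z$. By Lemma~\ref{rules}(a) this is unchanged under pull-back.

By \eqref{key}, $J=\pr{(1+\rho_5^2)/(1-\rho^2),[-i\nu]}$. Averaging with the help of $\sigma$ gives
\begin{equation}\label{J1}
J=\frac12\pr{[\rho^2][\rho_5^2],[-i\nu]}
=16\pr{\Bigl[\frac{p+1/p}{\nu+1/\nu}\Bigr],[-i\nu]}_0.
\end{equation}

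\emph{A symmetric covering.} Write $A=a+1/a$, $B=b+1/b$ and $C=c+1/c$, and consider the curve
\begin{equation}\label{ABC}
AB=2,\qquad A+B+C=0.
\end{equation}
Set $\nu=-a^2$, so that $z=A^2$ and $x_0=-C^2$. Then
$$
(b-1/b)^2=\frac{4(1-z)}z,\qquad(c-1/c)^2=\frac{z^2+4}z,\qquad BC+4=-\frac{2(\nu+1/\nu)}z.
$$
So the curve is irreducible. By \eqref{mod20} its function field contains $\mathbb C(\nu,p+1/p)$, with $p+1/p=\pm z(b-1/b)(c-1/c)/2$. Put
$$
u_a=\frac{ac+1}{a+c},\qquad u_b=\frac{bc+1}{b+c}.
$$
Since $u_b^2=[(b-1/b)(c-1/c)/(BC+4)]$, formula \eqref{J1} becomes $J\doteq32\pr{u_b,[ia^2]}_0$.

Let $\xi=a/b+b/a-1$ and $w=i\xi(c-1/c)$. From \eqref{ABC} we get
$$
ab+\frac1{ab}=1-\xi,\quad\Bigl(a-\frac1a\Bigr)\Bigl(b-\frac1b\Bigr)=-2\xi,\quad
C^2=9-\xi^2,\quad w^2=(C^2-4)(C^2-9),
$$
and $\omega=\pm i\,\d C/w$. Hence $\omega$ is fixed by $a\leftrightarrow b$, and it changes sign when any one of $a,b,c$ is inverted. By Lemma~\ref{rules}(b),
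$$
\pr{u_a,[ia^2]}_0=\pr{u_b,[ib^2]}_0=0,\qquad\pr{u_a,[ib^2]}_0=\pr{u_b,[ia^2]}_0.
$$
It follows that
\begin{equation}\label{J2}
J\doteq16\pr{u_a/u_b,\,[ib^2]/[ia^2]}_0.
\end{equation}

\emph{Descent to genus one.} We have $[ib^2]/[ia^2]=-[\beta]$ with $\beta=-i(a-b)/(a+b)$. Define $\alpha$ by $u_a/u_b=[\alpha]$. Because $(a+c)(ac+1)=-acB$ and $(b+c)(bc+1)=-bcA$,
$$
\frac{u_a}{u_b}-2+\frac{u_b}{u_a}=\frac{(a-b)^2(c^2-1)^2}{2abc^2}=\frac{(\xi-1)(5-\xi^2)}2.
$$
Therefore
$$
\alpha^2=\frac{(\xi-1)(5-\xi^2)}{(1+\xi)^2(3-\xi)},\qquad\beta^2=\frac{1-\xi}{3+\xi},\qquad
\lambda:=\frac\alpha\beta=\pm\frac{Cw}{\xi(1+\xi)(3-\xi)}.
$$
By \eqref{key} and \eqref{J2},
$$
J\doteq16\pr{g,[\lambda]}_0,\qquad g=\frac{1-\beta^2}{1-\alpha^2}=\frac{(1+\xi)^3(3-\xi)}{4(3+\xi)}.
$$
The decisive point is that $g^2$ can be made even in $\xi$ by multiplying it by a function of $\lambda$. Indeed,
$$
\lambda^2=\frac{(\xi^2-5)(3+\xi)}{(1+\xi)^2(3-\xi)},\qquad
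1+\lambda^2=\frac{4(\xi^2-3)}{(1+\xi)^2(3-\xi)},
$$
and so
$$
G:=\frac14g^2\lambda^2(1+\lambda^2)^2=\frac{(\xi^2-5)(\xi^2-3)^2}{4(9-\xi^2)}.
$$
Lemma~\ref{rules}(c) gives $J\doteq8\pr{G,[\lambda]}_0$. Inverting both $b$ and $c$ negates $\xi$ and fixes $C$, $w$, $G$ and $\omega$. If $\lambda'$ is the image of $\lambda$ under this map, then
$$
\frac{\lambda+\lambda'}{1+\lambda\lambda'}=\pm\frac{\alpha_1}{\beta_1}
\quad\text{and}\quad G=\frac{1-\beta_1^2}{1-\alpha_1^2},
\qquad\text{where}\quad\alpha_1=\frac w{6-C^2},\quad\beta_1=\frac C2.
$$
Reading \eqref{key} from right to left, we obtain
$$
J\doteq4\pr{G,[\lambda][\lambda']}_0\doteq4\pr{[\alpha_1],[\beta_1]}_0.
$$

\emph{Passage to $\cL_5$.} The functions $x=5[\beta_1]$ and $y=20w/(2-C)^2$ map the curve \eqref{ABC} to $\cL_5$. They satisfy
$$
\frac{\d x}y=\frac{\d C}w,\qquad
\Bigl[\frac y{5(x+1)}\Bigr]^2=\Bigl[\frac w{(2-C)(3+C)}\Bigr]^2=[\alpha_1].
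$$
Both $C=-A-2/A$ and $z=A^2$ have twice the degree of $A$, so this map has degree $\frac12\deg z$. Hence $J\doteq4\pr{x,[y/(5(x+1))]}$, the pairing being taken on $\cL_5$. Formula \eqref{Leg} completes the proof.
\end{proof}

\begin{theorem}
Formula \eqref{main20} holds.
\end{theorem}

\begin{proof}
By Propositions~\ref{p20a} and~\ref{p20b}, the number $\ell=L(\cL_5,1)$ is nonzero, so the root number is $+1$. It remains to show that $\ell=\pi/M(1,5)$. The path from $-\frac14$ to $\frac14$ is closed on $X_0(120)$, and the integral of $\omega$ along it is $2i\ell$. The purely imaginary periods of $\d x_0/(2y_0)$ are the integer multiples of $\pi i/M(3,\sqrt5)=\pi i/M(1,5)$. Thus $\ell$ is an integer multiple of $\pi/(2M(1,5))=0.603\ldots$.

The newform of $\cL_5$ is $q-q^3+q^5+O(q^7)$, and its even coefficients vanish. The terms $n\le5$ of \eqref{central} sum to $1.188\ldots$, and the others contribute less than $0.43$. So the integer is~2.
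\end{proof}

\section{Concluding remarks}

We have not proved Boyd's conjecture for general $k$. The modular half of the argument is available at every level, but the algebraic half depends on the small degrees of \eqref{mod2}, \eqref{mod36} and \eqref{mod20}.

In Boyd's range $k\le40$, the conductor is divisible by 16 exactly for $k=12,20,28,36$. With \cite{Br} and the present paper, only $k=28$ is left among these. Its curve is the twist by $\chi_{-4}$ of a curve of conductor 21, which suggests replacing $\mu_5$ by $\mu_7$ in Section~\ref{s36}. We were unable to carry out the algebraic reduction in that case.

\end{document}
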